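\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\Par{\operatorname{Par}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\ord{\operatorname{ord}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\tZ{\widetilde Z}
\newcommand\mm{\mathfrak m}
\newcommand\se{\mathsf e}
\newcommand\su{\mathsf u}
\newcommand\sg{\mathsf g}
\newcommand\sv{\mathsf v}
\newcommand\sff{\mathsf f}
\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[Skew Koornwinder moments]{Minimal denominators and eventual positivity
of skew Koornwinder moments}
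\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Koornwinder moments $M^Z_{\lambda,\mu}$ at $t=q$ are the minors of the
matrix of partition functions of the two-species asymmetric simple exclusion
process. Rains conjectured that the minimal numerator of
$M^Z_{\lambda,\emptyset}$ has nonnegative coefficients. Cho, Kim, Kim, Lee, Liu,
and Song proposed three companion conjectures: a formula for the denominator of
the dual quantity $N^Z_\lambda$, the positivity of its numerator, and the
positivity of all $M^Z_{\lambda,\mu}$ at special parameter values.

We find the minimal denominator of $M^Z_{\lambda,\mu}$ for every skew shape,
which proves the first of these conjectures. It follows that the numerator can be
positive only if the denominator has exactly $|\lambda/\mu|$ factors, and we
exhibit a new infinite family of shapes with this property.

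We then prove two positivity theorems for each fixed shape and all sufficiently
large numbers of variables. The numerator of $(-1)^{|\lambda|}N^Z_\lambda$ has
nonnegative coefficients in all six parameters, and every $M^Z_{\lambda,\mu}$ has
a positive numerator when one boundary rate vanishes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{ASEP and Koornwinder moments}
The asymmetric simple exclusion process (ASEP) on a finite segment has a hopping
parameter $q$ and four boundary rates $\alpha,\beta,\gamma,\delta$. Uchiyama,
Sasamoto, and Wadati \cite{USW} expressed its partition function through
Askey--Wilson polynomials. Corteel and Williams \cite{CW} extended this to two
species: the partition function $Z_{l,r}$ for $l$ sites, $r$ light particles, and
fugacity $\xi$ is a mixed moment of rescaled Askey--Wilson polynomials. The
minors $M^Z_{\lambda,\mu}$ of the matrix $(Z_{l,r})$ are the mixed moments of
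Koornwinder polynomials at $t=q$. The minors $N^Z_{\lambda,\mu}$ of its inverse
are the Schur coefficients of these polynomials. One omits $\mu$ when it is
empty.

Rains conjectured that the minimal numerator of $M^Z_\lambda$ has nonnegative
coefficients in $\xi,\alpha,\beta,\gamma,\delta,q$ \cite[Conjecture~4.4]{CW}.
Corteel, Mandelshtam, and Williams \cite{CMW} proved this for one row, and Cho,
Kim, and Kim \cite{CKK} proved it for one column. The Al-Salam--Chihara case of
the latter result is due to Kim \cite{Kim}. An analogue for a symmetric
two-parameter family was obtained by Cho \cite{Cho}.

Our starting point is the paper of Cho, Kim, Kim, Lee, Liu, and Song
\cite{C6}. They found the minimal denominator of $M^Z_\lambda$ and proved
positivity for all skew shapes at $(\xi,q)=(1,0)$ and $(1,1)$. They also observed
that positivity fails for $M^Z_{(3,2),(1,0)}$ with general parameters, and they
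made three conjectures. Conjecture~4.17 of \cite{C6} is a formula for the minimal
denominator of $N^Z_\lambda$. Conjecture~4.9 asserts that the minimal numerator
of $(-1)^{|\lambda|}N^Z_\lambda$ is positive. Conjecture~4.7, the generalized
Rains conjecture, asserts positivity for all skew shapes when $q\in\{0,1\}$ or
when one boundary rate is zero.

\subsection{Main results}
Let $n$ be the number of variables, so that partitions are padded with zeros to
length $n$. We prove the following.
\begin{enumerate}
\item A reflection rule gives the minimal denominator of every
  $M^Z_{\lambda,\mu}$ (Theorem~\ref{thm:den}). In particular,
  \cite[Conjecture~4.17]{C6} is true (Corollary~\ref{cor:N}).
\item This denominator has at least $|\lambda/\mu|$ factors. If it has more, then
  the minimal numerator has a negative coefficient (Theorem~\ref{thm:obs}). We
  call the remaining shapes \emph{tight}. Straight shapes and their rotations are
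  tight, and so is every shape obtained by removing the staircase
  $(n-1,\dots,1,0)$ from a partition contained in $(n^n)$
  (Proposition~\ref{prop:stair}).
\item For every fixed shape and all sufficiently large $n$,
  \cite[Conjecture~4.9]{C6} holds with all six parameters free, and the
  positivity predicted by \cite[Conjecture~4.7]{C6} holds when a boundary rate is
  zero. In the same range, the minimal numerator is positive at $\xi=0$ if and
  only if the shape is tight (Theorem~\ref{thm:pos}).
\end{enumerate}
The first two results hold for every $n$. The third is partial: it leaves
finitely many values of $n$ open for each shape, and we give no numerical bound
for them. We do not prove Rains' conjecture itself.

For the third result, we show that the coefficients of a numerator, viewed as a
polynomial in $q$, follow a positive spline away from its extreme degrees.
Stanley and Zanello \cite{SZ} studied asymptotics of this kind for $q$-binomial
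coefficients. Near the extreme degrees we use Schur function expansions. For
$N^Z_\lambda$ the required expansion comes from applying a Pfaffian identity of
Okada \cite{Okada} twice.

\subsection{Organization}
Section~\ref{sec:pre} fixes notation and recalls the facts we use.
Section~\ref{sec:den} treats denominators and tight shapes. In
Section~\ref{sec:formula} we derive a formula for $Z_{l,r}$ that is suited to
large $r$, and in Section~\ref{sec:pf} we evaluate a family of limiting minors.
Section~\ref{sec:pos} combines these to prove the positivity theorem.

\section{Preliminaries}\label{sec:pre}

This section collects notation for minors and the basic properties of the mixed
moments.

\subsection{Basic definitions}
We write $(x)_k=(x;q)_k$ and $(x,y,\dots)_k=(x)_k(y)_k\cdots$. Our notation for
symmetric functions follows \cite{Mac}. Let $\Par_n$ be the set of partitions
with at most $n$ parts. The content of a cell $z=(i,j)$ is $c(z)=j-i$.

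For finite sets $I,J\subset\ZZ$ of the same size, put
\[
  \chi(x)=|\{l\in I:l\ge x\}|-|\{r\in J:r\ge x\}|,\qquad
  m=\sum_{l\in I}l-\sum_{r\in J}r .
\]
We write $J\le I$ if $\chi\ge0$. Two partitions $\lambda,\mu\in\Par_n$ correspond
to
\begin{equation}\label{eq:sets}
  I=\{\lambda_i+n-i:1\le i\le n\},\qquad J=\{\mu_i+n-i:1\le i\le n\}.
\end{equation}
Then $J\le I$ means $\mu\subseteq\lambda$. In this case $m=|\lambda/\mu|$, and
$\chi(x)$ is the number of cells $z\in\lambda/\mu$ with $n+c(z)=x$. Up to
translation, every pair $J\le I$ arises in this way.

We denote by $A[I,J]$ the minor of a matrix $A$ with rows $I$ and columns $J$. If
$A$ is lower triangular, this minor vanishes unless $J\le I$. If $J\le I$, the
corresponding minor of $\bigl(\binom lr\bigr)$ is positive \cite{GV}, and that of
$(1/(l-r)!)$ is $f^{\lambda/\mu}/m!$, where $f^{\lambda/\mu}>0$ counts standard
tableaux. By the Jacobi--Trudi identity, the minor of the Toeplitz matrix
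$([t^{l-r}]K(t))$ with $K(0)=1$ is
$\langle s_{\lambda/\mu},\prod_iK(\tau_i)\rangle$.

\subsection{Askey--Wilson mixed moments}
Let $p_r(x)$ be the monic Askey--Wilson polynomials with parameters $a,b,c,d$,
and write $x^l=\sum_r\sigma_{l,r}p_r(x)$. Put $x_i=(aq^i+a^{-1}q^{-i})/2$. We use
the following expansion from \cite{CJKK}; see also \cite[Proposition~4.13]{C6}:
\begin{equation}\label{eq:newton}
  \prod_{i=0}^{s-1}(x-x_i)=\sum_{r=0}^s\frac{A_s}{A_r}S_{s,r}\,p_r(x),
  \qquad S_{s,r}=\frac1{(q)_{s-r}(abcdq^{2r})_{s-r}},
\end{equation}
where $A_s=(-2a)^{-s}q^{-\binom s2}(q,ab,ac,ad)_s$.

The rates are related to these parameters by
\[
  \frac{1-q}{\alpha}=(1+a\sqrt\xi)(1+c\sqrt\xi),\quad \frac\gamma\alpha=-\xi ac,
  \quad
  \frac{1-q}{\beta}=\Bigl(1+\frac b{\sqrt\xi}\Bigr)\Bigl(1+\frac d{\sqrt\xi}\Bigr),
  \quad \frac\delta\beta=-\frac{bd}\xi .
\]
The partition functions $Z_{l,r}$ are the mixed moments for the variable
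$(1+\xi+2\sqrt\xi\,x)/(1-q)$; see \cite{CW} and \cite[Section~3]{C6}. Thus
\begin{equation}\label{eq:shift}
  Z_{l,r}=\Bigl(\frac{2\sqrt\xi}{1-q}\Bigr)^{l-r}
  \sum_s\binom ls\theta^{l-s}\sigma_{s,r},\qquad \theta=\frac{1+\xi}{2\sqrt\xi}.
\end{equation}
Put $D_k=\alpha\beta-q^k\gamma\delta=\alpha\beta(1-abcdq^k)$. By
\cite[Lemma~8.4]{CMW},
\begin{equation}\label{eq:CMW}
  \tZ_{l,r}:=Z_{l,r}\prod_{k=2r}^{l+r-1}D_k
  \in\ZZ_{\ge0}[\xi,\alpha,\beta,\gamma,\delta,q].
\end{equation}
The polynomial $p_r$ is symmetric in $a,b,c,d$, and it is unchanged when
$a,b,c,d,q$ are all inverted. The substitution
$(a,b,c,d,q)\mapsto(1/b,1/a,1/d,1/c,1/q)$ therefore gives
\begin{equation}\label{eq:sym}
  Z_{l,r}(\xi;\delta/q,\gamma/q,\beta/q,\alpha/q;1/q)
  =(-q)^{l-r}Z_{l,r}(\xi;\alpha,\beta,\gamma,\delta;q).
\end{equation}

\subsection{Koornwinder moments}
With $I,J$ as in \eqref{eq:sets}, define $M^Z_{\lambda,\mu}=Z[I,J]$ and
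$N^Z_{\lambda,\mu}=Z^{-1}[I,J]$. The \emph{minimal denominator} of a minor is the
smallest product of factors $D_k$ that turns it into a polynomial. That
polynomial is the \emph{minimal numerator}. It has integer coefficients by
\eqref{eq:CMW} and Gauss's lemma.

Jacobi's theorem on complementary minors gives, with $p=\lambda_1$,
\begin{equation}\label{eq:jacobi}
  (-1)^{|\lambda|}N^Z_\lambda
  =Z\bigl[\{n,\dots,n+p-1\},\ \{n-1+j-\lambda'_j:1\le j\le p\}\bigr].
\end{equation}
The column set here is the complement of $\{\lambda_i+n-i\}$ in
$\{0,\dots,n+p-1\}$. The skew shape of this minor is the rotation of $\lambda'$
by $180^\circ$.

\section{Minimal denominators}\label{sec:den}

In this section we compute the pole order of every minor along $D_k=0$ and draw
consequences for positivity.

\subsection{The reflection rule}

\begin{defn}\label{def:order}
Let $J\le I$ and $k\in\ZZ$, and put $r^*=k+1-r$. An element $r\in J$ is
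\emph{free} if $r<r^*$ and $r^*\notin J$. For a set $T$ of free elements, let
$J^T$ be obtained from $J$ by replacing each $r\in T$ with $r^*$. Let $J_t=J^T$
when $T$ consists of the $t$ largest free elements. Define $o_k$ to be the
largest $t$ such that $J_t$ exists and $J_t\le I$.
\end{defn}

Note that $J^T\le I$ if and only if each integer $x$ lies in at most $\chi(x)$ of
the intervals $(r,r^*]$ with $r\in T$. These intervals are nested, and the
largest free elements give the smallest intervals. Hence
\begin{equation}\label{eq:nest}
  J_{|T|}\le J^T\quad\text{for every }T,\qquad J_0\le J_1\le J_2\le\cdots.
\end{equation}
Translating $I$ and $J$ by $1$ replaces $k$ by $k+2$.

\begin{thm}\label{thm:den}
For sets $J\le I$ of nonnegative integers, the minimal denominator of $Z[I,J]$ is
$\prod_{k\ge0}D_k^{o_k}$.
\end{thm}

\begin{proof}
Fix $k$, put $\varepsilon=1-abcdq^k$, and consider the $\varepsilon$-adic
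valuation on $\QQ(a,b,c,d,q,\sqrt\xi)$. The elements
$\xi,\alpha,\beta,\gamma,\delta,q$ are units. The residue field has transcendence
degree five and is algebraic over the field generated by their residues. So $D_k$
is the only irreducible polynomial in these six elements with positive valuation,
and its valuation is $1$. It therefore suffices to show that $Z[I,J]$ has a pole
of order exactly $o_k$ at $\varepsilon=0$.

The entry $S_{s,r}$ has a pole precisely when $r<r^*\le s$. In that case
\[
  (abcdq^{2r})_{s-r}=(abcdq^{2r})_{k-2r}\cdot\varepsilon\cdot(abcdq^{k+1})_{s-r^*}.
\]
Modulo $\varepsilon$ we have $(abcdq^{k+1})_{s-r^*}\equiv(q)_{s-r^*}$ and
$(abcdq^{2r^*})_{s-r^*}\equiv(q)_{s-r}/(q)_{r^*-r}$. Thus
\[
  \varepsilon S_{s,r}\equiv\frac{S_{s,r^*}}{(abcdq^{2r})_{k-2r}\,(q)_{r^*-r}},
\]
and the factor multiplying $S_{s,r^*}$ is a unit independent of $s$.

By \eqref{eq:newton}, $\sigma$ is obtained from $S$ by conjugating with a
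diagonal matrix of units and multiplying on the left by a regular unitriangular
matrix. Consequently there are units $c_r$ and a lower unitriangular matrix $R$,
regular at $\varepsilon=0$ and independent of $\xi$, whose columns satisfy
\[
  \sigma_{\cdot,r}=
  \begin{cases}
    R_{\cdot,r}+c_r\varepsilon^{-1}R_{\cdot,r^*}&\text{if }r<r^*,\\
    R_{\cdot,r}&\text{otherwise.}
  \end{cases}
\]
If $r$ and $r^*$ both lie in $J$, a column operation removes the singular term.
Expanding the remaining columns gives, for any row set $I'$,
\begin{equation}\label{eq:expand}
  \sigma[I',J]=\sum_T\pm\varepsilon^{-|T|}\Bigl(\prod_{r\in T}c_r\Bigr)R[I',J^T],
\end{equation}
where $T$ runs over the sets of free elements.

By \eqref{eq:shift} and the Cauchy--Binet formula, $Z[I,J]$ is a unit times
\[
  \sum_{I'\le I}\det\Bigl(\binom ls\Bigr)_{l\in I,s\in I'}
  \theta^{\sum I-\sum I'}\,\sigma[I',J].
\]
A pair $(I',T)$ contributes only if $J^T\le I'\le I$. By \eqref{eq:nest}, this
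forces $|T|\le o_k$, so the pole order is at most $o_k$.

Now multiply by $\varepsilon^{o_k}$ and reduce modulo $\varepsilon$. The result
is a polynomial in $\theta$ whose coefficients do not involve $\xi$. Every
contributing pair has $|T|=o_k$ and $J_{o_k}\le J^T\le I'$. The highest power of
$\theta$ therefore comes from the single pair with $I'=J^T=J_{o_k}$. Its
coefficient is a unit times a positive binomial determinant, which is nonzero.
\end{proof}

For a straight shape, $J=\{0,\dots,n-1\}$. If $k=2n-2+j$, then $J_t$ corresponds
to the smallest rectangle having $t$ cells of content $j$. Hence $o_k$ counts the
cells of $\lambda$ of content $j$, and we recover \cite[Proposition~6.4]{C6}. For
rotated shapes we obtain \cite[Conjecture~4.17]{C6}.

\begin{cor}\label{cor:N}
For $\lambda\in\Par_n$, the minimal denominator of $N^Z_\lambda$ is
\[
  \prod_{(i,j)\in\lambda}
  \bigl(\alpha\beta-q^{\lambda_i-\lambda'_j+2n-2-i+j}\gamma\delta\bigr).
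\]
\end{cor}

\begin{proof}
Let $I,J$ be the sets in \eqref{eq:jacobi}. A set $J'$ of size $p$ satisfies
$J'\le I$ exactly when its elements are less than $n+p$. So $o_k$ counts the free
$r$ with $r^*<n+p$. These are the pairs $r=n-1+j-\lambda'_j$ and
$r^*=\lambda_i+n-i$ with $r<r^*$ and $r+r^*=k+1$. The inequality $r<r^*$ holds if
and only if $(i,j)\in\lambda$.
\end{proof}

This product is, up to homogenization, the case $t=q$ of the factor $C^+_\lambda$
that Rains \cite{Rains} uses in normalizing Koornwinder polynomials.

\subsection{Tight shapes}

\begin{thm}\label{thm:obs}
For $J\le I$ we have $\sum_ko_k\ge m$. If $\sum_ko_k>m$, then the minimal
numerator of $Z[I,J]$ has a negative coefficient.
\end{thm}

\begin{proof}
Put $E=\sum_ko_k$. At $q=1$ all $D_k$ coincide, so by \eqref{eq:CMW} the minimal
numerator becomes
\begin{equation}\label{eq:q1}
  (\alpha\beta-\gamma\delta)^{E-m}\,\tZ[I,J]\big|_{q=1}.
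\end{equation}
By \cite[Proposition~3.16]{CMW}, at $\xi=q=1$ and $\alpha=\gamma=\delta=0$ we
have $\tZ_{l,r}=\binom lr\beta^{l-r}$. Thus $\tZ[I,J]|_{q=1}$ is not divisible by
$\alpha\beta-\gamma\delta$, and so $E\ge m$. If $E>m$, the minimal numerator is a
nonzero polynomial whose coefficients sum to zero.
\end{proof}

\begin{defn}
The pair $(I,J)$, or its skew shape, is \emph{tight} if $\sum_ko_k=m$.
\end{defn}

Tightness does not depend on $n$. Indeed, adding a zero part translates both sets
and adjoins $0$ to each. The element $0$ cannot be reflected, because
$\chi(1)=0$.

\begin{exam}
For $(3,2)/(1)$ we have $I=\{2,4\}$ and $J=\{0,2\}$. The minimal denominator is
$D_0D_2D_3D_4D_5$, which has five factors for four cells. This explains the
negative coefficients found in \cite[Example~4.6]{C6}.
\end{exam}

Straight and rotated shapes are tight, but they are not the only connected tight
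shapes.

\begin{prop}\label{prop:stair}
Let $\mu=(n-1,\dots,1,0)$ and $\mu\subseteq\lambda\subseteq(n^n)$. The minimal
denominator of $M^Z_{\lambda,\mu}$ is $\prod_{z\in\lambda/\mu}D_{2n-2+2c(z)}$. Inparticular, $\lambda/\mu$ is tight.
\end{prop}

\begin{proof}
Here $J=\{0,2,\dots,2n-2\}$ and $I\subseteq[0,2n)$. If $k$ is odd and $r$ is
free, then $r^*$ is even and at least $2n$, so $o_k=0$.

Let $k=2x-2$. We show that $o_k=\chi(x)$. The free elements are the $r\in J$ with
$r<x$, and each interval $(r,r^*]$ contains $x$. Hence $o_k\le\chi(x)$. Suppose
$t=\chi(x)>0$, so that $x<2n$. There are at least $t$ free elements, since
$\chi(x)\le|J\cap[0,x)|$. Take the $t$ largest. Their reflections are the first
$t$ odd numbers that are at least $x$.

An integer $y\le x$ lies in $\max(0,t-|J\cap[y,x)|)$ of the $t$ intervals, and
$\chi(y)\ge t-|J\cap[y,x)|$. An integer $y>x$ lies in $\max(0,t-h)$ of them,
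where $h$ is the number of odd integers in $[x,y)$. Since $J$ contains every even
element of $I$,
\[
  \chi(y)=t+|J\cap[x,y)|-|I\cap[x,y)|\ge t-h .
\]
Thus $J_t\le I$.
\end{proof}

For example, the minimal denominator of $M^Z_{(3,3,2),(2,1,0)}$ is
$D_0D_2D_4D_6D_8$. Tight shapes also admit a product formula. It extends the one
that Corteel and Kim \cite[Theorem~5.1]{CK} found for straight shapes.

\begin{cor}
Let $\sigma^L_{l,r}=\qbinom lr(aq^{r+1})_{l-r}/(abq^{2r+2})_{l-r}$ be the mixed
moments of the little $q$-Jacobi polynomials. If $\lambda/\mu$ is tight, then
\[
  \sigma^L[I,J]=\det\Bigl(\qbinom lr\Bigr)_{l\in I,r\in J}\,
  \frac{\prod_{z\in\lambda/\mu}(1-aq^{n+c(z)})}{\prod_k(1-abq^{k+2})^{o_k}} .
\]
\end{cor}

\begin{proof}
Up to row and column factors, $\sigma^L$ is the matrix $S$ with $abcd$ replaced
by $\rho=abq^2$. The expansion \eqref{eq:expand} applies equally to $S$, so
$S[I,J]\prod_k(1-\rho q^k)^{o_k}$ is a polynomial in $\rho$. Every term of
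$S[I,J]$ is $O(\rho^{-m})$ as $\rho\to\infty$. Hence this polynomial is constant,
and we may evaluate it at $\rho=0$.
\end{proof}

\section{A formula for the mixed moments}\label{sec:formula}

In this section we write $\tZ_{l,r}$ as a sum whose range depends only on $l-r$.
We use Rahman's $q$-beta integral. A related integral, together with a Chebyshev
expansion, was used by Kim and Stanton \cite{KS} in their formulas for the
moments.

Put $\Phi(t;\se,\sg,\su)=(1+\se t)(1-\sg t)-(1-q)\su t$, and define $H_k$ by
\begin{equation}\label{eq:H}
  \sum_{k\ge0}H_kt^k=\prod_{i\ge0}
  \frac{\Phi(-q^{r+i}t;\beta\gamma,\gamma\delta,\gamma)\,
        \Phi(-q^{r+i}t;\xi\alpha\delta,\xi\gamma\delta,\xi\delta)}
       {\Phi(q^it;\alpha\beta,\beta\gamma,\beta)\,
        \Phi(q^it;\xi\alpha\beta,\xi\alpha\delta,\xi\alpha)}.
\end{equation}
Also define
\[
  B_i(l)=\sum_{h=0}^i\left(\binom l{i-h}\binom lh-\binom l{i-h-1}\binom l{h-1}\right)\xi^h .
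\]
This is a polynomial in $l$ of degree $i$ with leading coefficient
$(1+\xi)^i/i!$.

\begin{prop}\label{prop:formula}
For $l\ge r$, we have
\begin{equation}\label{eq:formula}
  \tZ_{l,r}=(1-q)^{r-l}\sum_{i+2j+k=l-r}B_i(l)\,\Pi_{j,k}\,
  \frac{(q^{r+1})_{j+k}}{(q)_j}\,H_k\prod_{h=1}^j\xi(q^r\gamma\delta-q^h\alpha\beta),
\end{equation}
where
\[
  \Pi_{j,k}=\frac{D_{2r+k}}{D_{2r+j+k}}\prod_{h=2r+j+k}^{l+r-1}D_h
\]
is a product of $i+j$ factors $D_h$ with $2r\le h<l+r$.
\end{prop}

\begin{proof}
Write $x=(z+z^{-1})/2$. The continuous $q$-ultraspherical polynomials have the
generating function
\[
  G(s,\rho)=\sum_kC_k(x;\rho)s^k=\frac{(\rho sz,\rho s/z)_\infty}{(sz,s/z)_\infty}.
\]
Let $\mathcal L$ be the Askey--Wilson functional with $\mathcal L(1)=1$. Rahman's
integral \cite[(6.4.1)]{GR} states that
\[
  \mathcal L\bigl(G(s,abcd)\bigr)=\prod_{y\in\{a,b,c,d\}}\frac{(abcd\,s/y)_\infty}{(ys)_\infty}.
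\]

The Askey--Wilson divided difference operator $\mathcal D_q$ sends $p_k$ to a
multiple of $p_{k-1}$ with all four parameters multiplied by $q^{1/2}$. It sends
$G(s,\rho)$ to a constant multiple of $s\,G(q^{-1/2}s,q\rho)$. So the coefficient
$[p_r]f$ is proportional to $\mathcal L'(\mathcal D_q^rf)$, where $\mathcal L'$
has the parameters multiplied by $q^{r/2}$. Take $\rho=abcdq^r$ and apply
Rahman's integral to $\mathcal L'$. This gives
\begin{equation}\label{eq:rahman}
  [p_r]\,G(s,\rho)=\frac{2^r(\rho)_r}{(q)_r}\,s^r
  \prod_{y\in\{a,b,c,d\}}\frac{(\rho s/y)_\infty}{(ys)_\infty},
\end{equation}
where the constant is read off from the leading coefficient of $C_r$. For
$s=\alpha\beta\sqrt\xi\,t$, pairing $a$ with $c$ and $b$ with $d$ turns this
product into \eqref{eq:H}.

Next, let $U_k=C_k(x;q)$ be the Chebyshev polynomials of the second kind.
Comparing coefficients in $(1+\sqrt\xi z)^l(1+\sqrt\xi/z)^l$ gives
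\[
  (1+\xi+2\sqrt\xi\,x)^l=\sum_iB_i(l)\,\xi^{(l-i)/2}\,U_{l-i}.
\]
Rogers' connection formula \cite[(7.6.14)]{GR} gives
\[
  U_k=\sum_j\frac{\prod_{h=1}^j(\rho-q^h)}{(q)_j}\,
  \frac{(q)_{k-j}(1-\rho q^{k-2j})}{(\rho)_{k-j+1}}\,C_{k-2j}(x;\rho).
\]
Combine these expansions with \eqref{eq:rahman}, and multiply by
$\prod_{h=2r}^{l+r-1}D_h=(\alpha\beta)^{l-r}(\rho)_l/(\rho)_r$. The result is
\eqref{eq:formula}.
\end{proof}

\section{A Pfaffian evaluation}\label{sec:pf}

In this section we evaluate the minors that will describe the lowest powers of
$q$ in the numerator of $N^Z_\lambda$. For indeterminates $u,v,g,h$ and integers
$s\ge s'$, put
\[
  \Sigma_{s,s'}=\frac1{(ghq^{2s'})_{s-s'}}\,[t^{s-s'}]
  \frac{(-hq^{s'}ut,\,-gq^{s'}vt)_\infty}{(ut,vt)_\infty},
\]
and put $\Sigma_{s,s'}=0$ for $s<s'$. Write
$\langle g\rangle_r=\prod_{i=1}^r(1+gq^{-i})$ and $\mathbf q=(1,q,q^2,\dots)$.

\begin{prop}\label{prop:pf}
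Let $p$ be even, let $\kappa\in\Par_p$, and put $r_j=\kappa_j+p-j$. Let
$W_\kappa=\Sigma[\{1-p,\dots,0\},\{-r_1,\dots,-r_p\}]$. Then
\begin{multline}\label{eq:bateman}
  W_\kappa\prod_{j=1}^p\ \prod_{\substack{0\le s<r_j\\ s\notin\{r_1,\dots,r_p\}}}
  (1-ghq^{-r_j-s-1})\\
  =\sum_{\mu,\nu}c^\kappa_{\mu\nu}\,u^{|\mu|}v^{|\nu|}s_\mu(\mathbf q)s_\nu(\mathbf q)
  \prod_{j=1}^p\frac{\langle g\rangle_{r_j}\langle h\rangle_{r_j}}
  {\langle g\rangle_{\mu_j+p-j}\langle h\rangle_{\nu_j+p-j}},
\end{multline}
where $c^\kappa_{\mu\nu}$ are the Littlewood--Richardson coefficients. In
particular, the left side has nonnegative coefficients as a polynomial in
$u,v,g,h$ and a Laurent series in $q$.
\end{prop}

This is a multivariate formula of Bateman type; compare the generating function
of Ismail and Wilson \cite{IW}. Its classical counterpart is suggested by the
work of Peng and Zhang \cite{PZ}, which we do not use.

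We need Okada's identity \cite[Theorem~4.7]{Okada}; see also \cite{IOTZ}. For $p$
even,
\begin{equation}\label{eq:okada}
  \Pf\left(\frac{(a_ib_j-a_jb_i)(c_id_j-c_jd_i)}{x_j-x_i}\right)_{i,j=1}^p
  =\pm\frac{V(x;a,b)\,V(x;c,d)}{\prod_{i<j}(x_j-x_i)}.
\end{equation}
Here $V(x;a,b)$ is the determinant whose $i$th row consists of the entries
$a_ix_i^k$ and $b_ix_i^k$ for $0\le k<p/2$, and the sign depends only on $p$.

\begin{proof}[Proof of Proposition~\ref{prop:pf}]
We write $\doteq$ for equality up to a factor independent of $\kappa$. Put
$\varphi_r=\Sigma_{0,-r}$, $\psi_r=\Sigma_{-1,-r}$, and $E_r=q^r+ghq^{-r-1}$. We
compute the Pfaffian
\[
  P=\Pf\left(\frac{\psi_{r_i}\varphi_{r_j}-\varphi_{r_i}\psi_{r_j}}
  {1-ghq^{-r_i-r_j-1}}\right)_{i,j=1}^p
\]
in two ways.

\emph{First evaluation.} Comparing the infinite product in $\Sigma$ at $t$ and at
$qt$ shows that $z_s=\Sigma_{s,-r}$ satisfies
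\[
  q^s(E_{-s}-E_r)z_s=\bigl(u+v+(hu+gv)q^{s-1}\bigr)z_{s-1}-uv\,z_{s-2}.
\]
The index $r$ enters this recurrence only through $E_r$. Row operations therefore
give $W_\kappa\doteq V(E;\varphi,\psi)$, where the $j$th entries of
$E,\varphi,\psi$ are taken at $r_j$. Observe that
\[
  E_{r_j}-E_{r_i}=(q^{r_j}-q^{r_i})(1-ghq^{-r_i-r_j-1}).
\]
Moreover, the functions $E_r^k$ and $q^rE_r^k$ with $k<p/2$ form a basis of the
span of $q^{ir}$ for $1-p/2\le i\le p/2$. So \eqref{eq:okada} with
$(c_j,d_j)=(1,q^{r_j})$ yields
\begin{equation}\label{eq:first}
  P\doteq\frac{q^{(1-p/2)|\kappa|}\,W_\kappa}{\prod_{i<j}(1-ghq^{-r_i-r_j-1})},
\end{equation}
with a nonzero proportionality factor.

\emph{Second evaluation.} Define
\[
  A(t)=\sum_k\frac{(ut)^k}{(q)_k\langle g\rangle_k},\qquad
  A^+(t)=\sum_k\frac{(ut)^k}{(q)_k\langle g\rangle_{k+1}},
\]
and define $B,B^+$ in the same way from $v$ and $h$. Then
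\begin{equation}\label{eq:bessel}
  A(t)-A(qt)=utA^+(t),\qquad A^+(t)+\frac gqA^+(t/q)=A(t).
\end{equation}
Put $\pi_r=\langle g\rangle_r\langle h\rangle_r/(ghq^{-2r})_r$. The $q$-binomial
theorem gives $\varphi_r=\pi_r[t^r]AB$ and
\[
  \psi_r=\pi_r(1-ghq^{-r-1})[t^{r-1}]A^+B^+
  =\pi_r[t^r]\,t(AB^++A^+B-AB).
\]
The last step uses the second identity in \eqref{eq:bessel}. Let
\[
  K_A(t_1,t_2)=\frac{t_1A^+(t_1)A(t_2)-t_2A^+(t_2)A(t_1)}{t_1-t_2},
\]
and define $K_B$ similarly. By \eqref{eq:bessel},
$K_A(t_1,t_2)+\frac gqK_A(t_1/q,t_2/q)=A(t_1)A(t_2)$. Hence
\begin{multline*}
  (K_AK_B)(t_1,t_2)-\frac{gh}{q^2}(K_AK_B)(t_1/q,t_2/q)\\
  =A(t_1)A(t_2)K_B+B(t_1)B(t_2)K_A-A(t_1)A(t_2)B(t_1)B(t_2).
\end{multline*}
Multiply by $t_1-t_2$ and extract a coefficient to obtain
\[
  \frac{\psi_r\varphi_s-\varphi_r\psi_s}{1-ghq^{-r-s-1}}
  =\pi_r\pi_s\,[t_1^rt_2^s]\,(t_1-t_2)K_AK_B .
\]
The series $(t_i-t_j)(K_AK_B)(t_i,t_j)$ again has the form appearing in
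\eqref{eq:okada}. Writing $\Delta(t)=\prod_{i<j}(t_i-t_j)$, we get
\begin{equation}\label{eq:second}
  P\doteq\prod_j\pi_{r_j}\cdot[t_1^{r_1}\cdots t_p^{r_p}]\,
  \frac{V(t;A,tA^+)\,V(t;B,tB^+)}{\Delta(t)}.
\end{equation}

Up to a power of $u$ depending on $k$, the coefficients of $t^y$ in $t^kA$ and in
$t^{k+1}A^+$ are $u^y/((q)_y\langle g\rangle_y)$ times Laurent polynomials in
$q^y$ with exponents in $[-k,k+1]$. For $y_j=\mu_j+p-j$, the coefficient of
$t_1^{y_1}\cdots t_p^{y_p}$ in $V(t;A,tA^+)$ is therefore proportional to
\[
  (q^{1-p/2}u)^{|\mu|}\,
  \frac{\prod_{i<j}(q^{y_j}-q^{y_i})}{\prod_j(q)_{y_j}\langle g\rangle_{y_j}} .
\]
By the hook formula for $s_\mu(\mathbf q)$, this means
\[
  V(t;A,tA^+)\doteq\Delta(t)\sum_\mu
  \frac{(q^{1-p/2}u)^{|\mu|}s_\mu(\mathbf q)}{\prod_j\langle g\rangle_{\mu_j+p-j}}\,s_\mu(t).
\]
Insert this and its analogue for $B$ into \eqref{eq:second}, and compare with
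\eqref{eq:first}. Since $(ghq^{-2r})_r=\prod_{0\le s<r}(1-ghq^{-r-s-1})$, we
obtain \eqref{eq:bateman} up to a factor independent of $\kappa$. The case
$\kappa=\emptyset$ shows that this factor is $1$.

Finally, $c^\kappa_{\mu\nu}\ne0$ forces $\mu,\nu\subseteq\kappa$, which proves
the last assertion.
\end{proof}

\section{Positivity for large $n$}\label{sec:pos}

In this section we prove the following theorem.

\begin{thm}\label{thm:pos}
Fix partitions $\mu\subseteq\lambda$ and regard them as elements of $\Par_n$. The
following statements hold for all sufficiently large $n$.
\begin{enumerate}
\item The minimal numerator of $(-1)^{|\lambda|}N^Z_\lambda$ belongs to
  $\ZZ_{\ge0}[\xi,\alpha,\beta,\gamma,\delta,q]$.
\item If one of $\alpha,\beta,\gamma,\delta$ is set to zero, then
  $(\alpha\beta-\gamma\delta)^{|\lambda/\mu|}M^Z_{\lambda,\mu}$ belongs to
  $\ZZ_{\ge0}[\xi,\alpha,\beta,\gamma,\delta,q^{\pm1}]$.
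\item The specialization $\xi=0$ of the minimal numerator of $M^Z_{\lambda,\mu}$
  has nonnegative coefficients if and only if $\lambda/\mu$ is tight.
\end{enumerate}
\end{thm}

In (2), the factor $\alpha\beta-\gamma\delta$ is a signed monomial. So the
expression there differs from the minimal numerator of
\cite[Conjecture~4.7]{C6} only by a monomial factor.

\subsection{The setting}
After deleting trivial rows and columns, each minor in the theorem has the form
$Z[I+n,J+n]$ for fixed sets $J\le I$ of integers. In (1), the set $I$ is an
interval by \eqref{eq:jacobi}. If $m\le1$, the minor is $1$ or a single entry
$Z_{r+1,r}$, and \eqref{eq:CMW} applies. So we assume $m\ge2$.

Put $Q=q^n$ and $\varrho=Q^2\gamma\delta/(\alpha\beta)$. We study a Laurent
polynomial $F$ in three cases, where $s\in I$ and $s'\in J$.
\begin{enumerate}
\item[(A)] The pair $(I,J)$ is tight, and $F$ is the minimal numerator.
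\item[(B)] We set $\gamma=0$ or $\delta=0$, and $F=\det(\tZ_{n+s,n+s'})$. By
  \eqref{eq:CMW}, $F=(\alpha\beta)^mZ[I+n,J+n]$.
\item[(C)] We set $\alpha=0$ or $\beta=0$, and
  $F=\det(q^{-s'(s-s')}\tZ_{n+s,n+s'})$. For $l=n+s$ and $r=n+s'$ we have
  $\sum_{k=2r}^{l+r-1}k=2n(s-s')+s'(s-s')+\binom s2-\binom{s'}2$. Hence
  $F=(-\gamma\delta)^mq^{2mn+c}Z[I+n,J+n]$ for a constant $c$.
\end{enumerate}
In each case, expanding the determinant gives
\begin{equation}\label{eq:F}
  F=\sum_{\pi:I\to J}\operatorname{sgn}(\pi)\,\omega_\pi\prod_{s\in I}\tZ_{n+s,n+\pi(s)},
\end{equation}
where $\pi$ runs over the bijections with $\pi(s)\le s$. In (B) and (C),
$\omega_\pi$ is a power of $q$. In (A), it is a quotient of $m$ factors
$1-q^k\varrho$ by $m$ such factors, and we expand it as a power series in
$\varrho$. In all cases $\omega_\pi\in\ZZ[q^{\pm1}][[\varrho]]$ is independent of
$n$ and equals $1$ at $q=1$.

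For a monomial $\mm$ in $\xi,\alpha,\beta,\gamma,\delta$, let $P_\mm(q)$ be its
coefficient in $F$. Let $\bar\mm$ be obtained from $\mm$ by exchanging
$\alpha\leftrightarrow\delta$ and $\beta\leftrightarrow\gamma$. By
\eqref{eq:sym},
\begin{equation}\label{eq:flip}
  P_\mm(q)=q^{2mn+c}\,P'_{\bar\mm}(1/q),
\end{equation}
where $c$ is independent of $n$. Here $P'$ refers to the same sets $I,J$, and to
case (A), (C), or (B) according as $P$ refers to case (A), (B), or (C).

Formula \eqref{eq:formula} is built from ten monomials, which we call
\emph{letters}:
\[
\begin{array}{c|cc|c|cc}
 &\multicolumn{2}{c|}{\text{lower}}&\text{middle}&\multicolumn{2}{c}{\text{upper}}\\
 &\se_\epsilon&\su_\epsilon&\sg_\epsilon&\sv_\epsilon&\sff_\epsilon\\ \hline
 \epsilon=1&\alpha\beta&\beta&\beta\gamma&\gamma&\gamma\delta\\
 \epsilon=2&\xi\alpha\beta&\xi\alpha&\xi\alpha\delta&\xi\delta&\xi\gamma\delta
\end{array}
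\]
The \emph{weight} of a monomial is its total degree in the four rates. Letters of
weight $2$ are called \emph{long}. The map $\mm\mapsto\bar\mm$ exchanges lower
and upper letters.

We lift \eqref{eq:formula} to independent variables. Let
$\mathcal R=\QQ[n,Q,q^{\pm1},(1-q^k)^{-1}:k\ge1]$, with $n$ and $Q$
indeterminates. Regard $\se_\epsilon,\dots,\sff_\epsilon$ as indeterminates too.
They are \emph{evaluated} as in the table, except that each upper letter is also
multiplied by $Q$. For $l=n+s$ and $r=n+s'$, the ingredients of
\eqref{eq:formula} lift as follows.
\begin{itemize}
\item The factors $D_{2n+h}$ and $\xi D_{2n+h}$ become $\se_1-q^hQ\sff_1$ and
  $\se_2-q^hQ\sff_2$. We combine $B_i(l)$ with $i$ factors of $\Pi_{j,k}$ in this
  way.
\item Each of the other $j$ factors of $\Pi_{j,k}$, multiplied by
  $\xi(q^r\gamma\delta-q^h\alpha\beta)$, becomes $-q^h\se_1\se_2$ plus $Q$ times a
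  combination of $\sg_1\sg_2$ and $\sff_1\sff_2$ with coefficients in
  $\ZZ[q^{\pm1},Q]$.
\item The series \eqref{eq:H} becomes
  $\prod_{i,\epsilon}\Phi(-q^{s'+i}t;Q\sg_\epsilon,\sff_\epsilon,\sv_\epsilon)/
  \Phi(q^it;\se_\epsilon,\sg_\epsilon,\su_\epsilon)$.
\end{itemize}
We obtain a form $\mathcal Z_{s,s'}$ of degree $s-s'$ in ten variables over
$\mathcal R$, which evaluates to $\tZ_{n+s,n+s'}$. Hence
\begin{equation}\label{eq:P}
  P_\mm=\sum_{i,j}n^iQ^jR_{i,j}(q),
\end{equation}
a finite sum in which each $R_{i,j}$ is a rational function with poles only at
$0$ and at roots of unity.

For $\mm=\xi^E\alpha^A\beta^B\gamma^C\delta^D$, define
\[
  b_1=m-E-B,\qquad b_2=E-A,\qquad j_-(\mm)=\max(b_1,0)+\max(b_2,0),
\]
and put $j_+(\mm)=2m-j_-(\bar\mm)$. Suppose $\mm$ is a product of $m$ letters.
Let $U_\epsilon$ count its upper letters of index $\epsilon$, and let
$E_\epsilon$ count the letters $\se_\epsilon$. Then $b_1=U_1-E_2$ and
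$b_2=U_2-E_1$.

\begin{lem}\label{lem:letters}
Every monomial $\mm$ occurring in $F$ is a product of $m$ letters. The least
number of upper letters in such a factorization is $j_-(\mm)$. In particular,
only finitely many monomials occur as $n$ varies.
\end{lem}

\begin{proof}
Fix $n$, and let $\mathcal P$ be the convex hull of the exponent vectors of the
letters. The Newton polytope of $\tZ_{l,r}$ lies in $(l-r)\mathcal P$. Each
$\omega_\pi$ is a quotient of two polynomials with the same Newton polytope. So
the Newton polytope of $F$ lies in $m\mathcal P$. Thus $\mm$ is a product of
letters with nonnegative real multiplicities that sum to $m$.

As monomials, the letters satisfy
\[
  \sv_1\se_2=\sg_1\su_2,\qquad \sv_2\se_1=\sg_2\su_1,\qquad
  \sff_1\se_2=\sff_2\se_1=\sg_1\sg_2 .
\]
Using these relations, we may arrange that $U_1E_2=U_2E_1=0$. Then
$U_\epsilon=\max(b_\epsilon,0)$, and the numbers $U_\epsilon,E_\epsilon$ are
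integers.

The degree in $\xi$ now shows that the multiplicities of $\su_\epsilon$ and
$\sg_\epsilon$ have an integer sum. The degrees in $\gamma$ and $\delta$ show the
same for the pairs $\sg_1,\sff_2$ and $\sg_2,\sff_1$. The relations
$\sg_1\sv_2=\su_1\sff_2$ and $\sg_2\sv_1=\su_2\sff_1$ then remove all fractional
parts without changing $U_\epsilon$. Finally, every factorization satisfies
$U_\epsilon\ge\max(b_\epsilon,0)$.
\end{proof}

\subsection{The middle coefficients}
Write $\ord_\zeta R$ for the order of the pole of $R$ at $\zeta$.

\begin{lem}\label{lem:deg}
Let $J\le I$ with $m\ge1$. Consider a product
$\prod_{s\in I}\mathcal Z_{s,\pi(s)}$. Every term $n^iQ^jR(q)$ in the coefficient
of a monomial of weight $w$ satisfies
\begin{equation}\label{eq:deg}
  i\le w-m,\qquad i+\ord_1R\le w,\qquad
  i+\ord_\zeta R\le w-1\quad(\zeta\ne0,1).
\end{equation}
Modulo terms with $i+\ord_1R<w$, we have
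$\mathcal Z_{s,s'}\equiv\Theta^{s-s'}/(s-s')!$, where
\[
  \Theta=\sum_{\epsilon=1,2}\left(
  \frac{n(\se_\epsilon-Q\sff_\epsilon)}{1-q}
  +\frac{(1-Q)\bigl((1-Q)\sg_\epsilon+\sff_\epsilon-\se_\epsilon\bigr)}{(1-q)^2}
  +\frac{(1-Q)(\su_\epsilon+\sv_\epsilon)}{1-q}\right).
\]
Consequently $\mathcal Z[I,J]\equiv f^{\lambda/\mu}\Theta^m/m!$, where
$\lambda/\mu$ is the shape of $(I,J)$.
\end{lem}

\begin{proof}
Distribute the prefactor of \eqref{eq:formula} by giving each letter a factor
$(1-q)^{-1}$. There are three kinds of factors that contain letters.

The factor containing $B_i(l)$ has $i$ long letters, degree $i$ in $n$, and a
pole of order $i$ at $1$. Its leading part is $1/i!$ times the $i$th power of
$\sum_\epsilon n(\se_\epsilon-Q\sff_\epsilon)/(1-q)$.

The factor containing $1/(q)_j$ has weight $4j$. Its pole has order at most $3j$
at $1$ and at most $j$ at any other root of unity. So it contributes to the
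leading part only when $j=0$.

The lifted series \eqref{eq:H}, taken at $t/(1-q)$, has the form
\[
  \exp\sum_{k\ge1}\frac{y_kt^k}{k(1-q^k)(1-q)^k}.
\]
Here $y_k$ is a form of degree $k$ over $\ZZ[q^{\pm1},Q]$ in the long letters and
in $(1-q)\su_\epsilon$, $(1-q)\sv_\epsilon$. A monomial of weight $w$ in the $k$th
summand has a pole of order at most $w-k+1$ at $1$. It has at most a simple pole
at any other root of unity, and none if $k=1$.

These observations give \eqref{eq:deg}. Only the summand $k=1$ affects the
leading part. Since $(q^{r+1})_k\equiv(1-Q)^k$ modulo $1-q$, the multinomial
theorem gives the formula for $\mathcal Z_{s,s'}$.
\end{proof}

\begin{prop}\label{prop:bulk}
Let $\mm$ be a product of $m$ letters, not involving a rate that has been set to
zero, and let $w$ be its weight. Uniformly for $0\le e\le2mn$,
\[
  [q^e]P_\mm=n^{w-1}S_\mm(e/n)+O(n^{w-2}).
\]
The function $S_\mm$ is continuous, and it is positive on
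$(j_-(\mm),j_+(\mm))$.
\end{prop}

\begin{proof}
The monomial $\varrho$ has weight zero, and $\omega_\pi=1$ at $q=1$. So the terms
of \eqref{eq:P} satisfy \eqref{eq:deg}, and their leading part is the coefficient
of $\mm$ in the evaluation of $f^{\lambda/\mu}\Theta^m/m!$.

Put $k=w-i\ge2$ and $\rho_{i,j}=\lim_{q\to1}(1-q)^kR_{i,j}$. By partial
fractions, for all integers $e$,
\[
  [q^e]R_{i,j}=\rho_{i,j}\frac{\max(e,0)^{k-1}}{(k-1)!}+O\bigl((1+|e|)^{k-2}\bigr).
\]
This proves the estimate with the continuous function
\[
  S_\mm(x)=\sum_{i,j}\rho_{i,j}\frac{\max(x-j,0)^{w-i-1}}{(w-i-1)!}.
\]

The Laplace transform of $S_\mm$, in a variable $y$, is obtained from the leading
part by replacing $n$, $Q$, and $1-q$ with $1$, $e^{-y}$, and $y$. Under this
replacement, the coefficient of each letter in the evaluation of $\Theta$ is the
Laplace transform of the following function:
\[
\begin{array}{c|c|c|c|c}
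 \se_\epsilon&\su_\epsilon&\sg_\epsilon&\sv_\epsilon&\sff_\epsilon\\ \hline
 1-x\text{ on }[0,1]&1\text{ on }[0,1]&1-|x-1|\text{ on }[0,2]&
 1\text{ on }[1,2]&x-1\text{ on }[1,2]
\end{array}
\]
Hence $S_\mm$ is a positive combination of convolutions of these functions, with
one convolution for each factorization of $\mm$. A factorization with $U$ upper
letters and $L$ lower letters gives a function that is positive on $(U,2m-L)$.

If one factorization has only lower letters, then so do all, since $\mm$ involves
neither $\gamma$ nor $\delta$. The same holds for upper letters. In every other
case, all the intervals $(U,2m-L)$ contain $m$. Their union is therefore an
interval, and it equals $(j_-,j_+)$ by Lemma~\ref{lem:letters}.
\end{proof}

\subsection{The extreme coefficients}
Let $\mathcal Y$ be the matrix $\mathcal Z$ with
$Q=\sv_\epsilon=\sff_\epsilon=0$. Each coefficient of a minor of $\mathcal Y$ is
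a polynomial in $n$ whose coefficients are power series in $q$.

\begin{lem}\label{lem:edge}
Let $R$ be the coefficient of a monomial in a fixed minor of $\mathcal Y$. There
is $\eta>0$ such that $[q^e]R\ge0$ for all large $n$ and all $e\le\eta n$.
\end{lem}

\begin{proof}
Let the minor have shape $\lambda/\kappa$, which we may assume is nonempty. Let
the monomial have weight $w$, with $c$ letters $\se_\epsilon$ and $c'\ge c$ long
letters. Replace each long letter by $1-q$ times itself. Then $R$ is
$(1-q)^{-c'}$ times the corresponding coefficient in the rescaled minor.

By \eqref{eq:formula}, the rescaled matrix is a product
$\mathcal B\mathcal K$. The entry $\mathcal B_{s,s-i}$ is $B_i(n+s)$, homogenized
to degree $i$ in $\se_1,\se_2$. The matrix $\mathcal K$ is Toeplitz with symbol
\[
  K(t)=(q\se_1\se_2t^2)_\infty\prod_{k\ge0}\prod_{\epsilon=1,2}
  \frac1{(1+\se_\epsilon q^kt)(1-\phi_\epsilon(q^kt))},\qquad
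  \phi_\epsilon(t)=\sg_\epsilon t+\frac{\su_\epsilon t}{1+\se_\epsilon t}.
\]
The rescaled minor is therefore
\begin{equation}\label{eq:CB}
  \sum_{\kappa\subseteq\nu\subseteq\lambda}\mathcal B_{\lambda/\nu}\,
  \Bigl\langle s_{\nu/\kappa},\prod_iK(\tau_i)\Bigr\rangle .
\end{equation}
Here the minor $\mathcal B_{\lambda/\nu}$ has degree $j=|\lambda/\nu|$ in $n$,
with leading coefficient $f^{\lambda/\nu}(\se_1+\se_2)^j/j!$.

It follows that $R=\sum_{i\le c}n^iR_i(q)$. Moreover, $(1-q)^{c'}R_c$ is the
coefficient of our monomial in
\begin{equation}\label{eq:lead}
  \frac{(\se_1+\se_2)^c}{c!}\sum_{(a_{k,\epsilon})}q^{\sum ka_{k,\epsilon}}
  \prod_{k,\epsilon}(\sg_\epsilon+\su_\epsilon)^{a_{k,\epsilon}}\,
  \Bigl\langle s_{\lambda/\kappa},\,h_1^c\prod_{k,\epsilon}h_{a_{k,\epsilon}}\Bigr\rangle ,
\end{equation}
where the $a_{k,\epsilon}$ are nonnegative integers, almost all zero. So $R_c$
has nonnegative coefficients. This settles the case $c=0$, and we now assume
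$c\ge1$.

\emph{We claim that no $R_i$ has smaller $q$-adic valuation than $R_c$.} For
symmetric functions $f$ and $G$ with $G$ Schur positive, write $f\prec G$ if
every Schur function occurring in $f$ occurs in $G$. This relation is compatible
with products, and $f\prec h_1^j$ for every $f$ of degree $j$.

Let $\phi$ be a power series with $\phi(0)=0$, and put $\phi^-(t)=-\phi(-t)$. A
computation with power sums shows that the involution $\omega$ sends
$h_a(\phi(\tau_1),\phi(\tau_2),\dots)$ to
$e_a(\phi^-(\tau_1),\phi^-(\tau_2),\dots)$. The latter vanishes when fewer than
$a$ of the $\tau_i$ are nonzero. Hence the former involves only Schur functions
whose first row has length at least $a$. Its component of degree $a+j$ is thus
$\prec h_ah_1^j$.

Now expand \eqref{eq:CB} using
$\prod_i(1-\phi_\epsilon(q^k\tau_i))^{-1}=\sum_ah_a(\phi_\epsilon(q^k\tau))$.
Consider a nonzero contribution to our monomial, with the choice
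$a=a_{k,\epsilon}$ in each factor. Its power of $q$ is at least
$\sum ka_{k,\epsilon}$. It pairs $s_{\nu/\kappa}$ with a function that is
$\prec h_1^{c-|\lambda/\nu|}\prod h_{a_{k,\epsilon}}$. Since
$\nu\subseteq\lambda$, we get
$\langle s_{\lambda/\kappa},h_1^c\prod h_{a_{k,\epsilon}}\rangle>0$. The same
numbers $a_{k,\epsilon}$ therefore contribute positively to \eqref{eq:lead}. This
proves the claim.

By Lemma~\ref{lem:deg}, the series $R_c$ has a pole of order exactly $w-c\ge1$ at
$1$, and poles of lower order at the other roots of unity. Its coefficients are
weakly increasing, because $c'\ge1$. So there is $C_1>0$ such that
$[q^e]R_c\ge C_1(e+1)^{w-c-1}$ whenever $e$ is at least the valuation of $R_c$.
Lemma~\ref{lem:deg} also gives $|[q^e]R_i|\le C_2(e+1)^{w-i-1}$. For such $e$,
\[
  [q^e]R\ge n^c(e+1)^{w-c-1}\Bigl(C_1-C_2\sum_{j=1}^c\bigl((e+1)/n\bigr)^j\Bigr),
\]
which is positive when $(e+1)/n$ is small. For smaller $e$, the coefficient is
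zero by the claim.
\end{proof}

\begin{prop}\label{prop:low}
Let $\mm$ be a product of $m$ letters. In case (A), assume that
$\min(b_1,b_2)\le0$ or that $I$ is an interval. Then there is $\eta>0$ such that
$[q^e]P_\mm\ge0$ for all large $n$ and all $e\le(j_-(\mm)+\eta)n$.
\end{prop}

\begin{proof}
A term of \eqref{eq:F} contributing to $\mm$ is $Q^i\varrho^j$ times a monomial in
the ten variables. With $U_\epsilon,E_\epsilon$ counting the letters of that
monomial, we have
\[
  b_1=j+U_1-E_2,\qquad b_2=j+U_2-E_1 .
\]
The exponent of $Q$ after evaluation is $i+(j+U_1)+(j+U_2)\ge j_-(\mm)$. Equality
holds exactly when
\begin{equation}\label{eq:minimal}
  i=0,\qquad (j+U_1)E_2=0,\qquad (j+U_2)E_1=0 .
\end{equation}
Write $P_\mm=\sum_jQ^jP_j$. The $q$-adic valuations of the $P_j$ are bounded
below independently of $n$. So it suffices to prove that $[q^e]P_{j_-}\ge0$ for
$e\le\eta n$, with some $0<\eta<1$.

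Put $u_\epsilon=\su_\epsilon+\sg_\epsilon/(1-q)$ and
$v_\epsilon=\sv_\epsilon+\sff_\epsilon/(1-q)$. At $Q=0$, formula
\eqref{eq:formula} gives
\[
  \mathcal Z=\mathcal Y\mathcal O,\qquad
  \mathcal O_{s,s'}=[t^{s-s'}](-q^{s'}v_1t,-q^{s'}v_2t)_\infty .
\]
We shall use the fact that the matrices with entries
\begin{equation}\label{eq:TP}
  [t^{s-s'}](-q^{s'}yt)_\infty=\frac{q^{\binom s2-\binom{s'}2}y^{s-s'}}{(q)_{s-s'}},\qquad
  [t^{s-s'}]\frac1{(q^{-s'}yt)_\infty}
  =\frac{q^{\binom{s'}2-\binom s2+\binom{s-s'}2}y^{s-s'}}{(q)_{s-s'}}
\end{equation}
have minors with nonnegative coefficients. Indeed, these minors are monomials
times principal specializations of skew Schur functions.

\emph{Case (B), and case (A) with $\min(b_1,b_2)\le0$.} Every term satisfying
\eqref{eq:minimal} has $j=0$, and one of $U_1,U_2$ vanishes for all these terms.
So $P_{j_-}$ is a sum of coefficients of $(\mathcal Y\mathcal O)[I,J]$, where one
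of $v_1,v_2$ is set to zero. Then $\mathcal O$ is the first matrix in
\eqref{eq:TP}. The assertion follows from the Cauchy--Binet formula and
Lemma~\ref{lem:edge}.

\emph{Case (C).} Both letters $\se_\epsilon$ vanish, and so does one of
$u_1,u_2$. Call the other one $u$. At $Q=0$, the entries of the determinant
defining $F$ are
\[
  [t^{s-s'}]\frac{(-v_1t,-v_2t)_\infty}{(q^{-s'}ut)_\infty}.
\]
This matrix is a product of two Toeplitz matrices with nonnegative minors and the
second matrix in \eqref{eq:TP}. So all coefficients of $P_{j_-}$ are nonnegative.

\emph{Case (A) with $b_1,b_2>0$.} By hypothesis, $I$ is an interval. Condition
\eqref{eq:minimal} now says $i=E_1=E_2=0$. Thus $Q^{j_-}P_{j_-}$ is the
coefficient of $\mm$ in the expression obtained from \eqref{eq:F} by setting
$Q=\se_1=\se_2=0$ in $\mathcal Z$, keeping $\omega_\pi$, and then evaluating.

Put $g=Q\gamma/(\xi\alpha)$ and $h=Q\xi\delta/\beta$. After evaluation we have
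$v_1=gu_2$, $v_2=hu_1$, and $\varrho=gh$. By Theorem~\ref{thm:den}, the
expression is therefore
\[
  \Sigma[I,J]\prod_k(1-ghq^k)^{o_k}\qquad\text{with }u=u_1,\ v=u_2,
\]
where $o_k$ is computed for $(I,J)$.

Adjoining $\max I+1$ to both sets changes nothing, so we may assume that $p=|I|$
is even. Translating both sets only multiplies $g$ and $h$ by a power of $q$, so
we may assume $I=\{1-p,\dots,0\}$. As in the proof of Corollary~\ref{cor:N}, the
expression is then the left side of \eqref{eq:bateman}. Its coefficients are
nonnegative by Proposition~\ref{prop:pf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Part (1) is case (A) with $I$ an interval; this pair is tight by
Corollary~\ref{cor:N}. Part (2) consists of cases (B) and (C). The ``if''
direction of (3) is case (A) for monomials not involving $\xi$. For such a
monomial, both $\mm$ and $\bar\mm$ have $b_2\le0$.

In each situation, Proposition~\ref{prop:low} applies to $\mm$ and to $\bar\mm$.
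Together with \eqref{eq:flip}, it gives $\eta>0$ such that, for large $n$, we
have $[q^e]P_\mm\ge0$ whenever $e\le(j_-+\eta)n$ or $e\ge(j_+-\eta)n$. On the
compact interval $[j_-+\eta,j_+-\eta]$, the function $S_\mm$ has a positive
minimum. So the remaining coefficients are positive for large $n$ by
Proposition~\ref{prop:bulk}. By Lemma~\ref{lem:letters}, only finitely many
monomials have to be considered.

It remains to prove the ``only if'' direction of (3), which holds for every $n$.
By \eqref{eq:formula}, the coefficient of $\beta^{l-r}$ in $\tZ_{l,r}$ is
$\qbinom lr$. Hence \eqref{eq:q1} is nonzero at $\xi=0$. If the shape is not
tight, then \eqref{eq:q1} vanishes when all four rates equal $1$. The
specialization $\xi=0$ of the minimal numerator is then a nonzero polynomial
whose coefficients sum to zero.
\end{proof}

\begin{remark}
Theorems~\ref{thm:obs} and~\ref{thm:pos} raise the question whether the minimal
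numerator of $M^Z_{\lambda,\mu}$ is positive for every tight shape and every $n$.
An affirmative answer would contain both Rains' conjecture and
\cite[Conjecture~4.9]{C6}. For large $n$, the proof above reduces the question to
the coefficientwise positivity of $\Sigma[I,J]\prod_k(1-ghq^k)^{o_k}$. We have
not established this for all tight shapes; in particular, it is open for the
shapes of Proposition~\ref{prop:stair} in general.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cho} Y.~Cho, Positivity and multivariate extensions of two-parameter
Askey--Wilson moments, arXiv:2611.30684.

\bibitem{CKK} Y.~Cho, D.~Kim, and J.~S.~Kim, Askey--Wilson polynomials with ASEP
parameters, arXiv:2609.24091.

\bibitem{C6} Y.~Cho, D.~Kim, J.~S.~Kim, H.~Lee, J.~Liu, and M.~Song, An explicit
formula for Koornwinder moments and Rains' positivity conjecture,
arXiv:2606.14241.

\bibitem{CJKK} S.~Corteel, B.~Jonnadula, J.~P.~Keating, and J.~S.~Kim, Lecture
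hall graphs and the Askey scheme, arXiv:2311.12761.

\bibitem{CK} S.~Corteel and J.~S.~Kim, Lecture hall tableaux, \emph{Adv. Math.}
371 (2020).

\bibitem{CMW} S.~Corteel, O.~Mandelshtam, and L.~Williams, Combinatorics of the
two-species ASEP and Koornwinder moments, \emph{Adv. Math.} 321 (2017).

\bibitem{CW} S.~Corteel and L.~Williams, Macdonald--Koornwinder moments and the
two-species exclusion process, \emph{Selecta Math.} 24 (2018); corrected version,
arXiv:1505.00843.

\bibitem{GR} G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series}, 2nd
ed., Cambridge University Press, 2004.

\bibitem{GV} I.~Gessel and G.~Viennot, Binomial determinants, paths, and hook
length formulae, \emph{Adv. Math.} 58 (1985).

\bibitem{IOTZ} M.~Ishikawa, S.~Okada, H.~Tagawa, and J.~Zeng, Generalizations of
Cauchy's determinant and Schur's Pfaffian, \emph{Adv. Appl. Math.} 36 (2006).

\bibitem{IW} M.~E.~H.~Ismail and J.~A.~Wilson, Asymptotic and generating
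relations for the $q$-Jacobi and ${}_4\phi_3$ polynomials, \emph{J. Approx.
Theory} 36 (1982).

\bibitem{Kim} D.~Kim, Combinatorial formulas for the coefficients of the
Al-Salam--Chihara polynomials, arXiv:2002.01518.

\bibitem{KS} J.~S.~Kim and D.~Stanton, Moments of Askey--Wilson polynomials,
\emph{J. Combin. Theory Ser. A} 125 (2014).

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{Okada} S.~Okada, Applications of minor summation formulas to
rectangular-shaped representations of classical groups, \emph{J. Algebra} 205
(1998).

\bibitem{PZ} L.~Peng and G.~Zhang, Tensor products of holomorphic representations
and bilinear differential operators, \emph{J. Funct. Anal.} 210 (2004).

\bibitem{Rains} E.~M.~Rains, $BC_n$-symmetric polynomials, \emph{Transform.
Groups} 10 (2005).

\bibitem{SZ} R.~P.~Stanley and F.~Zanello, Some asymptotic results on
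$q$-binomial coefficients, \emph{Ann. Comb.} 20 (2016).

\bibitem{USW} M.~Uchiyama, T.~Sasamoto, and M.~Wadati, Asymmetric simple
exclusion process with open boundaries and Askey--Wilson polynomials,
\emph{J. Phys. A} 37 (2004).

\end{thebibliography}

\end{document}
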